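# One-loop electroweak Sudakov logarithms with arbitrary hierarchies among the invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithm of Denner and Pozzorini, with the angular terms added by Pagani and Zaro, gives the one-loop electroweak logarithms of $s/M_W^2$ but only part of the logarithms of ratios of invariants. In this work we determine the missing part for every process that is not mass suppressed. We prove that, for any multiplicity and any hierarchy, all missing double and single logarithms, including the imaginary ones, follow from a weighted sum of two-body integrals of on-shell Born amplitudes. We also derive algebraic formulas, valid at any multiplicity, for soft gauge bosons, soft fermions, collinear clusters and rapidity gaps. Further closed formulas cover the forward regions of Drell–Yan, $V$+jet and longitudinal-boson production. The results are checked analytically against known amplitudes. For left-handed $dd\to dd$ scattering at an angle of 0.1, the new terms are about one third of the leading order.

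## 1 Introduction

At TeV energies, electroweak (EW) corrections are dominated by Sudakov logarithms. Denner and Pozzorini (DP) showed that at one loop these can be computed from Born amplitudes, provided that all invariants $r_{kl}$ are of order $s\gg M_W^2$ [1]. Their algorithm has been automated in several frameworks [2–4] and adapted to resonant processes [4, 5]. Two-loop logarithms have also been automated, again for invariants of a common size [6].

Cross sections, however, receive large contributions from regions with $s\gg|r_{kl}|\gg M_W^2$. Pagani and Zaro [3] improved the approximation there by keeping the full $r_{kl}$ dependence of the eikonal integrals, the $\mathrm{SSC}^{s\to r_{kl}}$ terms. They also showed that this does not give all logarithms of ratios of invariants, and concluded that the rest requires knowledge of the internal structure of the diagrams. Ref. [4] likewise regards these logarithms as uncontrolled. The effective-theory approach [7, 8] includes them only through a complete one-loop matching calculation. Analytic results exist for particular processes, for example at fixed angle [9] and, at double-logarithmic accuracy, in Regge kinematics [10].

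In this work we obtain these logarithms for a generic process, using only on-shell Born amplitudes. There are three new results:

1. Eq. (3.3) gives all the logarithms missing from Ref. [3], for any multiplicity and any hierarchy, to all powers of the small ratios.
2. Eqs. (4.1) and (4.6) give them algebraically in the soft, collinear and Regge regions, where Born amplitudes are enhanced.
3. Eqs. (4.11) and (4.12) give them for the main $2\to2$ processes whose Born amplitude has no forward pole.

Our tools are the unitarity method [11] and the relation between cuts and the differentials of Feynman integrals [12]. The closest precedent of eq. (3.3) is the formula of Caron-Huot and Wilhelm [13] for a common rescaling of all invariants; rapidity logarithms were treated in a similar way in Ref. [14]. Here each invariant scales with its own exponent. The second result builds on known QCD factorisation formulas, quoted where they are used.

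The article is organised as follows. In Sec. 2 we isolate the missing terms, and in Sec. 3 we derive the general formula. Sec. 4 contains the explicit formulas and Sec. 5 the checks and applications. We conclude in Sec. 6.

## 2 The Sudakov approximation and its remainder

### 2.1 Range of validity and conventions

We consider a physical $2\to n-2$ process, written with all momenta incoming, whose Born amplitude $\mathcal M_0$ is not mass suppressed. The limit of small masses is taken first, so every kinematic scale, including transverse momenta, stays well above $M_W$. No relation among the invariants is assumed.

A channel $I$ is a set of between $2$ and $n-2$ legs, identified with its complement. Its momentum is $P_I$ and its invariant is $s_I=P_I^2$, with $r_{kl}=s_{\{k,l\}}$ and $s=r_{12}$. The invariant is negative if the channel separates the two colliding particles, and positive otherwise. We define

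$$
\ell_I=\log\frac{-s_I-i0}{\mu^2},\qquad \ell_{kl}=\ell_{\{k,l\}},\qquad \Theta_I=\Theta(s_I). \tag{2.1}
$$

We use the fields of the unbroken phase. Physical amplitudes follow from the Weinberg rotation and the Goldstone-boson equivalence theorem. The generators $T_k$ include the couplings, so that $T_k\cdot T_l=e^2\sum_V I^V(k)I^{\bar V}(l)$ in the notation of Refs. [1, 3]. We set $C_k=T_k^2$ and $T_I=\sum_{k\in I}T_k$.

The collinear and parameter-renormalisation logarithms of the DP algorithm are generated by

$$
\Gamma=\sum_k\gamma_k+16\pi^2\frac{d}{d\log\mu^2}\bigg|_{\text{couplings}} . \tag{2.2}
$$

Here $\gamma_W=\frac{19}{12}g^2$, $\gamma_B=-\frac{41}{12}g'^2$, $\gamma_\Phi=2C_\Phi-\frac32y_t^2$ and $\gamma_f=\frac32C_f$. There is an additional term $-y_t^2/4$ for the third quark doublet and $-y_t^2/2$ for $t_R$.

### 2.2 The missing terms

In the massless theory, in $4-2\epsilon$ dimensions and with the $\overline{\rm MS}$ normalisation of $\mu$, the bare one-loop amplitude has the form [7, 15]

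$$
16\pi^2\mathcal M_1=\Big[2\sum_{k<l}T_k\cdot T_l\Big(\frac1{\epsilon^2}-\frac{\ell_{kl}}{\epsilon}\Big)-\frac{\Gamma}{\epsilon}\Big]\mathcal M_0+H+\mathcal O(\epsilon). \tag{2.3}
$$

We split its finite part as

$$
H=\mathcal K\mathcal M_0+F,\qquad \mathcal K=\sum_{k<l}T_k\cdot T_l\,\ell_{kl}^2+\log\frac{s}{\mu^2}\;\Gamma . \tag{2.4}
$$

The remainder $F$ does not depend on $\mu$.

By the factorisation of Ref. [7], the one-loop amplitude of the broken theory is $H/16\pi^2$ plus soft and collinear factors acting on $\mathcal M_0$, up to mass-suppressed terms. Apart from constants, these factors replace $\mu$ in $\mathcal K$ by the appropriate mass or infrared regulator. With this replacement, $\mathcal K\mathcal M_0/16\pi^2$ is the approximation $\delta\mathcal M^{\rm SDK}$ of Ref. [3], including its imaginary and $\mathrm{SSC}^{s\to r_{kl}}$ terms. Hence

$$
\delta\mathcal M=\delta\mathcal M^{\rm SDK}+\frac{F}{16\pi^2}+c\,\mathcal M_0+\text{mass-suppressed terms}, \tag{2.5}
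$$

where the matrix $c$ does not depend on the momenta. All missing logarithms are therefore in $F$. Our derivations of $F$ do not depend on the gauge group, and they cover QCD loops if colour is included in $T_k$ and $\Gamma$.

## 3 Logarithms of ratios of invariants from Born amplitudes

### 3.1 The general formula

To each channel we associate the integral

$$
U_I=-\frac12\sum_{a,b}\int\frac{d\Omega}{4\pi}\,\frac{s_I}{(\hat n\cdot P_I)^2}\;\mathcal M_0(I\to ab)\,\mathcal M_0(ab,\text{other legs}), \tag{3.1}
$$

where

$$
l_a=\frac{s_I\,\hat n}{2\,\hat n\cdot P_I},\qquad l_b=P_I-l_a,\qquad \hat n=(1,\vec n),\quad |\vec n|=1 . \tag{3.2}
$$

The sum runs over species and helicities, with the usual crossing signs. The momenta $l_a$ and $l_b$ are real and lightlike for either sign of $s_I$. Two prescriptions complete the definition.

- For $s_I<0$ the integrand can have poles on circles. We take the principal value, or the Hadamard finite part for higher poles.
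- If one side of the channel is a pair $\{k,l\}$, we exclude the forward region $|(l_{a,b}-p_k)^2|<\eta|r_{kl}|$, add $2\log\eta\;T_k\cdot T_l\,\mathcal M_0$, and let $\eta\to0$.

We describe a hierarchy by a path in the physical region, at fixed $s$, whose spinors are convergent power series in a parameter $\lambda\to0^+$. Fractional powers are allowed. Along the path $|s_I|\sim\lambda^{v_I}$, with exponents restricted only by kinematics. We take the path to be generic: the determinants and denominators of the one-loop reduction may vanish at $\lambda=0$, but not identically.

Let $\Lambda=\log\lambda$. We call a quantity *log-free* if it is a series in powers of $\lambda$ alone. We will show that $U_I=U_I^{(0)}+U_I^{(1)}\Lambda$ with log-free coefficients, and that

$$
\boxed{\;F=\sum_I\Big[v_I\Big(\tfrac12U_I^{(1)}\Lambda^2+U_I^{(0)}\Lambda\Big)-i\pi\,\Theta_I\,U_I^{(1)}\Lambda\Big]+\text{log-free terms}.\;} \tag{3.3}
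$$

This holds at every power of $\lambda$, so it also applies where the Born amplitude is suppressed. The first term involves only the channels that become small.

For $2\to2$ and $2\to3$ processes every channel is a pair. Each $U_I$ is then a process-independent linear operator acting on Born amplitudes of the same multiplicity, and its kernel is the four-point Born amplitude.

### 3.2 Reduction to scalar functions

A massless one-loop amplitude is a combination of scalar boxes, triangles and bubbles, plus a rational term [11]. The divergent triangles are combinations of the functions $e^{-\epsilon\ell_I}/\epsilon^2$, and each box is such a combination plus a finite function. The $\ell_I/\epsilon$ poles in eq. (2.3) fix the total coefficient of $e^{-\epsilon\ell_I}/\epsilon^2$. These terms therefore give exactly the first term of $\mathcal K$. What remains is

$$
F=\sum_m d_mf_m+\sum_Ib_I\log\frac{-s_I-i0}{s}+R,\qquad \sum_Ib_I=\Gamma\mathcal M_0, \tag{3.4}
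$$

where $d_m$, $b_I$ and $R$ are algebraic, and hence log-free.

Let $\tau,\tau_1,\tau_2$ denote dimensionless monomials in the $s_I$. The functions $f_m$ are of three types: $\log\tau_1\log\tau_2$, $\mathrm{Li}_2(1-\tau)$, and

$$
\Psi=2\,\mathrm{Li}_2(y)-2\,\mathrm{Li}_2(\bar y)+\log(y\bar y)\log\frac{1-y}{1-\bar y},\qquad y\bar y=\tau_1,\quad(1-y)(1-\bar y)=\tau_2 .
$$

The last type comes from three-mass triangles and four-mass boxes. The differentials are

$$
d\,\mathrm{Li}_2(1-\tau)=-\log\tau\;d\log(1-\tau),\qquad
d\Psi=\log\tau_1\,d\log\frac{1-y}{1-\bar y}-\log\tau_2\,d\log\frac{y}{\bar y}.
$$

In the physical region each $\log\tau$ stands for the corresponding sum of $\pm\ell_I$. Collecting the coefficient of each $\ell_I$ defines algebraic functions $\xi_{mI}$ such that

$$
df_m=\sum_I\ell_I\;d\log\xi_{mI}. \tag{3.5}
$$

The function $\log\xi_{mI}$ multiplies $\ell_I$ at the branch point $s_I=0$, so it is the cut of $f_m$ in that channel [12].

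### 3.3 Cuts in the physical region

We now show that, for both signs of $s_I$,

$$
U_I=\sum_md_m\log|\xi_{mI}|+b_I . \tag{3.6}
$$

For $s_I>0$ this is ordinary unitarity. In general, an uncut propagator in eq. (3.1) has the denominator

$$
(l_a-k)^2=\frac{\hat n\cdot Q}{\hat n\cdot P_I},\qquad Q=k^2P_I-s_Ik .
$$

A box is thus associated with two vectors $(Q_1,Q_2)$, and a triangle with $(Q_1,Q_2)=(Q,P_I)$. We first prove that

$$
\Delta=(Q_1\cdot Q_2)^2-Q_1^2Q_2^2\ge0 .
$$

If the graph has a massless corner, $\Delta$ is a perfect square. A three-mass triangle has a corner made only of final-state particles. The plane of its momenta then contains a timelike vector, which gives $\Delta\ge0$.

For a four-mass box, lift the four region momenta $X_i$ to null vectors $Z_i$ of $\mathbb R^{2,4}$, with $-2Z_i\cdot Z_j=(X_i-X_j)^2$. Any three of them divide the legs into three groups, whose invariants have signs $(+,+,+)$ or $(+,-,-)$. Their Gram matrix is thus traceless with negative determinant, so its signature is $(+,+,-)$. Since $\mathbb R^{2,4}$ has no further positive direction, the Gram determinant of all four vectors is non-negative. This determinant is $\Delta/(4s_I^2)$.

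On a generic path, therefore, $\Delta>0$. It follows that $y$, $\bar y$ and all the $\xi_{mI}$ are real. It also follows that the singular circles are pairwise disjoint, because the plane orthogonal to $Q_1$ and $Q_2$ is spacelike.

The finite-part integral is then well defined, linear and Lorentz invariant. The reduction to scalar integrals uses only these properties, so it yields the same algebraic coefficients as for a timelike channel. The bubble cut equals one. For the other cuts we choose a frame where $Q_1$ and $Q_2$ lie in the $(t,z)$ plane, and an elementary integration gives

$$
\mathrm{PV}\!\int\frac{d\Omega}{4\pi}\frac{1}{(\hat n\cdot Q_1)(\hat n\cdot Q_2)}=\frac1{2\sqrt\Delta}\log\left|\frac{Q_1\cdot Q_2+\sqrt\Delta}{Q_1\cdot Q_2-\sqrt\Delta}\right| . \tag{3.7}
$$

These are the timelike expressions with a modulus inside the logarithm. When a vector $Q$ is lightlike we use the cut-off $\eta$. The normalised cut of a divergent triangle is then exactly $-\log\eta$, which the subtraction removes. This proves eq. (3.6), and shows that $U_I$ is linear in $\Lambda$.

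### 3.4 Logarithms along a path

Let $\partial_\Lambda$ differentiate with respect to $\Lambda$ at fixed powers of $\lambda$. Let $v(y)$ be the leading exponent of a real function $y(\lambda)$. Then

$$
\partial_\Lambda\log|y|=v(y),\qquad \partial_\Lambda\,\mathrm{Re}\,\mathrm{Li}_2(y)=-v(1-y)\log|y| . \tag{3.8}
$$

Both sides of the second identity vanish unless $y\to1$ or $y\to\infty$. In these two cases it follows, respectively, from

$$
\mathrm{Re}\,\mathrm{Li}_2(y)=\frac{\pi^2}6-\log y\,\log|1-y|-\mathrm{Li}_2(1-y),
$$

$$
\mathrm{Re}\,\mathrm{Li}_2(y)=\text{const}-\tfrac12\log^2|y|-\mathrm{Li}_2(1/y).
$$

Since the $\xi_{mI}$ are real, eq. (3.5) separates into real and imaginary parts. Up to a constant, $\mathrm{Re}f_m$ is obtained from $f_m$ by the replacements $\log\to\log|\cdot|$ and $\mathrm{Li}_2\to\mathrm{Re}\,\mathrm{Li}_2$, because the two expressions have the same differential. Applying eq. (3.8) to $\Psi$ gives

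$$
\partial_\Lambda\mathrm{Re}\,\Psi=v(\tau_1)\log\left|\frac{1-y}{1-\bar y}\right|-v(\tau_2)\log\left|\frac y{\bar y}\right| ,
$$

and the other two types are immediate. Using also $\mathrm{Im}\,\ell_I=-\pi\Theta_I$, we find in all cases

$$
\partial_\Lambda\mathrm{Re}f_m=\sum_Iv_I\log|\xi_{mI}|,\qquad \mathrm{Im}f_m=-\pi\sum_I\Theta_I\log|\xi_{mI}|+\text{const}. \tag{3.9}
$$

Eqs. (3.4), (3.6) and (3.9) combine into

$$
\partial_\Lambda F=\sum_I\big(v_I-i\pi\Theta_I\,\partial_\Lambda\big)U_I .
$$

Integrating in $\Lambda$ proves eq. (3.3).

The $f_m$ are scale invariant, so eq. (3.6) also gives $\sum_IU_I=\Gamma\mathcal M_0$, which is the relation of Ref. [13]. The single logarithms of the DP algorithm thus retain only the sum of the $U_I$, whereas a hierarchy resolves the individual channels.

## 4 Explicit formulas

In this section $\simeq$ denotes equality of the logarithmic terms at the leading power.

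### 4.1 Soft and collinear particles

Suppose that the Born amplitude factorises as $\sum_EE\mathcal M_0'$. In each term a parent $P$ turns into a set $I$ of particles, and primes refer to the reduced process. We consider three limits.

- The particles in $I$, at most one of them in the initial state, become collinear. Then $E$ is the tree-level splitting matrix.
- A gauge boson $q$ becomes soft. There is one term for each hard leg $i$, with $I=\{i,q\}$, $p_P=p_i$ and the eikonal factor $E_i\propto T_i\,\varepsilon\cdot p_i/p_i\cdot p_q$.
- A fermion $q$ becomes soft. Again $I=\{i,q\}$, and $E_i\propto1/\langle qi\rangle$ or $1/[qi]$ according to its helicity.

For $a\in I$ and $j\notin I$, define $\log z_{aj}=\ell_{aj}-\ell_{Pj}$. This also fixes the branch of $\mathrm{Li}_2(1-z_{aj})$. In all three limits,

$$
\boxed{\begin{aligned}
F\simeq\sum_E\Big\{&E\Big(F'+\log\frac{s'}{s}\,\Gamma\mathcal M_0'\Big)+\log\frac{|s_I|}{s}\,[\Gamma,E]\,\mathcal M_0'\\
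&+2\sum_{a\in I}\sum_{j\notin I}\big[(\ell_I-\ell_{Pj})\log z_{aj}+\mathrm{Li}_2(1-z_{aj})\big]\,T_a\cdot T_j\,E\mathcal M_0'\Big\}.
\end{aligned}} \tag{4.1}
$$

Here $[\Gamma,E]$ is $(\sum_{a\in I}\gamma_a-\gamma_P)E$ plus the running of the couplings in $E$. It vanishes for a soft gauge boson.

To derive eq. (4.1), write one-loop factorisation as $H\simeq\sum_E(EH'+E_1\mathcal M_0')$. We show below that

$$
E_1\simeq\Big\{\sum_{a<b\in I}T_a\cdot T_b\,\ell_{ab}^2+\sum_{a,j}T_a\cdot T_j\big[2\ell_I\log z_{aj}+\log^2z_{aj}+2\,\mathrm{Li}_2(1-z_{aj})\big]\Big\}E+\ell_I[\Gamma,E]. \tag{4.2}
$$

Eq. (4.1) then follows by subtracting $\mathcal KE-E\mathcal K'$. One uses charge conservation, $T_IE=ET_P$, and the identity $\ell_{aj}^2-\ell_{Pj}^2=2\ell_{Pj}\log z_{aj}+\log^2z_{aj}$.

Applying eq. (2.3) to both processes shows that the bare one-loop emission factor has the poles

$$
\Big[2\sum_{a<b\in I}T_a\cdot T_b\Big(\frac1{\epsilon^2}-\frac{\ell_{ab}}\epsilon\Big)-\frac2\epsilon\sum_{a,j}T_a\cdot T_j\log z_{aj}\Big]E-\frac1\epsilon[\Gamma,E]. \tag{4.3}
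$$

#### Soft gauge bosons

The one-loop soft current [16] involves only eikonal vertices and gauge self-couplings, so it applies to the Standard Model. In our notation its finite logarithms are

$$
\sum_{i\ne j}(\ell_{iq}+\ell_{jq}-\ell_{ij})^2\,T_q\cdot T_j\,E_i .
$$

The sum of eq. (4.2) over $i$ differs from this by $\sum_i\ell_{iq}^2(2T_i\cdot T_q+C_q)E_i$. The difference vanishes because $(T_i+T_q)^2E_i=C_iE_i$.

#### Collinear pairs and soft fermions

For a collinear pair $I=\{a,b\}$, timelike or spacelike, the bare factor has the form [17]

$$
e^{-\epsilon\ell_I}\Big[A(\epsilon)+\sum_{a,j}B_{aj}(\epsilon)\,f(\epsilon;z_{aj})\Big], \tag{4.4}
$$

where $A$ and $B_{aj}$ are rational in the spinors and

$$
f(\epsilon;z)=-\log z+\epsilon\big[\tfrac12\log^2z+\mathrm{Li}_2(1-z)\big]+\mathcal O(\epsilon^2).
$$

This form was obtained in QCD, but it depends only on the scalar integrals. At leading power only gauge bosons connect the pair to the other legs, so scalars and Yukawa vertices change numerators only.

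For a soft fermion, the loop regions other than the hard one are of two kinds. A loop collinear to $i$ depends on the single scale $r_{iq}$. A soft loop connecting $i$ and $j$ is invariant under a rescaling of $p_j$, and depends on the single scale $r_{iq}r_{jq}/r_{ij}$. In both cases helicity weights and homogeneity fix the spinor factor to be that of $E_i$. Eq. (4.4) therefore holds for each $i$, with $f=(z^{-\epsilon}-1)/\epsilon$. The terms with different $i$ are linearly independent.

In both limits, comparison with eq. (4.3) gives

$$
A=\frac{2}{\epsilon^2}\,T_a\cdot T_b\,E-\frac1\epsilon[\Gamma,E]+\mathcal O(1),\qquad B_{aj}=\frac2\epsilon\,T_a\cdot T_j\,E+B_{aj}^{(0)}+\mathcal O(\epsilon).
$$

This yields eq. (4.2), up to a possible term $-\sum_{a,j} B_{aj}^{(0)}\log z_{aj}$ that the poles do not determine. We fix that term with the cut $U_{\{a,j\}}$.

Write the spinor of one cut momentum as $|l\rangle\propto|a\rangle-w|j\rangle$. It is collinear to $b$ at a point $w_b$ with $|w_b|^2=|r_{ab}/r_{bj}|\ll1$. The part of the cut that has the singularity of $E$ comes from $w\sim w_b$. There the four-point amplitude is $-2T_a\cdot T_j/|w|^2$, and the other amplitude is $E\mathcal M_0'$ times $w_b/(w_b-w)$ or its conjugate. The azimuthal average of this factor is $\Theta(|w_b|-|w|)$, so

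$$
U_{\{a,j\}}\supset2\log\left|\frac{r_{ab}}{r_{bj}}\right|\,T_a\cdot T_j\,E\mathcal M_0', \tag{4.5}
$$

with no additive constant. Since $r_{bj}=(1-z_{aj})r_{Pj}$, this is exactly the cut of eq. (4.1) in $r_{aj}$. The term with $B^{(0)}_{aj}$ is therefore absent.

#### Larger collinear clusters

At fixed momentum fractions and fixed ratios of the internal invariants, the bare factor is proportional to $e^{-\epsilon\ell_I}$ [17]. Its dependence on $\ell_I$, the only large logarithm, is then fixed by eq. (4.3) and agrees with eq. (4.2).

#### Successive emissions

For $|I|=2$, the terms omitted from eq. (4.1) contain no logarithm of any invariant. The formula can therefore be iterated for a strongly ordered sequence of emissions, starting from the most singular one. The recursion ends at a process with comparable invariants, where $F'\simeq0$, or at one of the configurations below.

### 4.2 Rapidity gaps

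Consider clusters of particles separated by rapidity gaps $Y_g\gg1$, with transverse momenta and cluster masses of a common order $\kappa$. Let $I_g$ be the set of legs on one side of gap $g$. We assume that the Born amplitude is dominated by the exchange of one gauge boson or one fermion across each gap.

At one loop, Reggeisation states that the only terms growing with $Y_g$ relative to the Born amplitude are $\omega_gY_g\mathcal M_0$, where [18, 19]

$$
16\pi^2\omega_g=2T_{I_g}^2\Big(\frac1\epsilon-\ell_{I_g}\Big)+\mathcal O(\epsilon).
$$

Its relation to the poles in eq. (2.3) is discussed in Ref. [20]. Scalars and Yukawa couplings do not modify $\omega_g$. Indeed, two exchanged particles of spins $j_1$ and $j_2$ reproduce the power of a single exchange of spin $j$ only if $j_1+j_2-1=j$. For $j=1$ or $\frac12$, one of them must be a gauge boson and the other must have spin $j$.

Taking the finite part at $\mu=\kappa$ and using eq. (2.4), we obtain

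$$
\boxed{\;F\simeq-\Big[\sum_{k<l}T_k\cdot T_l\log^2\frac{-r_{kl}-i0}{\kappa^2}+\log\frac s{\kappa^2}\,\Gamma+2\sum_gY_g\log\frac{|s_{I_g}|}{\kappa^2}\,T_{I_g}^2\Big]\mathcal M_0 .\;} \tag{4.6}
$$

The logarithms are insensitive to an $\mathcal O(1)$ change of $\kappa$, since $\sum_{k\in I,\,l\notin I}T_k\cdot T_l=-T_I^2$. Eq. (4.6) needs only the correlated Born amplitudes that the DP algorithm already uses.

For a $2\to2$ process with $t=r_{13}\to0$, we set $\kappa^2=|t|$ and $L=\log(s/|t|)$. This gives

$$
F\simeq\big[(T_1+T_3)^2L^2+2i\pi\,(T_1\cdot T_2+T_3\cdot T_4)L-L\,\Gamma\big]\mathcal M_0 . \tag{4.7}
$$

### 4.3 Forward scattering without a Born pole

Reggeisation does not apply here, and we use Sec. 3 directly. For $n=4$ the only functions $f_m$ are squared logarithms. If $U_t=\sum_{r=s,u}2d_r\log|t/r|+b_t$, the logarithms of $F$ at $t\to0$ are

$$
\sum_{r=s,u}d_r(\ell_t-\ell_r)^2+b_t\log|t/s| .
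$$

By eq. (3.6), we may compute $U_t$ for $t>0$ and then insert moduli in the logarithms.

#### Drell–Yan, $V_LV_L$ and $V_LH$ production

Consider $f\bar f\to f'\bar f'$ and $f\bar f\to\Phi\Phi^\dagger$, with $f$ light and $f'$ in a different multiplet. The crossed reaction is elastic scattering by gauge-boson exchange, and there are no other intermediate states. Let $\nu=0,\frac12,1$ be the helicity difference of the scattered pair. In stereographic coordinates the amplitude is $-2T_1\cdot T_3\,k_\nu$, with

$$
k_\nu(w,w')=\frac{(1+w\bar w')^{2\nu}\,[(1+\rho)(1+\rho')]^{1-\nu}}{|w-w'|^2},\qquad\rho=|w|^2,\quad\rho'=|w'|^2 .
$$

The azimuthal average of $(w\bar w')^m/|w-w'|^2$ is $\rho_<^m/|\rho-\rho'|$, where $\rho_<=\min(\rho,\rho')$. With $x=\rho/(1+\rho)=-s/t$, we find

$$
\int\frac{d\Omega'}{4\pi}\frac{k_\nu(w,w')\,k_\nu(w',0)}{k_\nu(w,0)}=\int\frac{\rho\,d\rho'}{\rho'\,|\rho-\rho'|}\Big(\frac{1+\rho_<}{1+\rho'}\Big)^{2\nu}=2\log\frac x\eta-\phi_\nu(x). \tag{4.8}
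$$

The first term is the $\nu=0$ integral, with the cut-offs $\rho'>\eta$ and $|w-w'|^2>\eta(1+\rho)^2$. The dependence on $\nu$ comes only from $\rho'>\rho$. There the substitution $y=(1+\rho)/(1+\rho')$ gives

$$
\phi_\nu(x)=x\int_0^1\frac{(1-y^{2\nu})\,dy}{(1-y)(1-y+xy)} .
$$

Explicitly,

$$
\phi_0=0,\qquad\phi_{1/2}=-\frac{x\log|x|}{1-x},\qquad\phi_1=-\frac{x(2-x)\log|x|}{(1-x)^2}-\frac x{1-x}. \tag{4.9}
$$

At every angle, therefore,

$$
U_t=2\,T_1\cdot T_3\,\big[2\log|x|-\phi_\nu(x)\big]\mathcal M_0 . \tag{4.10}
$$

For $x\to\infty$ we have $\phi_{1/2}\to\log x$ and $\phi_1\to\log x+1$. With $\hat L=L-i\pi$,

$$
F\simeq-T_1\cdot T_3\,\mathcal M_0\times\begin{cases}2\hat L^2&\nu=0\quad(\mathcal M_0\propto t/s),\\ \hat L^2&\nu=\frac12\quad(\mathcal M_0\propto\sqrt{tu}/s),\\ \hat L^2-2\hat L&\nu=1\quad(\mathcal M_0\propto u/s).\end{cases} \tag{4.11}
$$

The backward region follows from $3\leftrightarrow4$.

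The $\mathrm{SSC}^{s\to r_{kl}}$ terms contribute $2L^2\,T_1\cdot T_3\,\mathcal M_0$ in these processes. Eq. (4.11) shows that this double logarithm is twice the true one for $\nu>0$, and that it is absent from the exact amplitude for $\nu=0$.

#### $V$+jet production

For $qg\to qV_T$ with a forward light quark, the crossed Born amplitude is proportional to $1/w$. Only quark pairs occur as intermediate states. Their annihilation graphs have angular momentum one and cannot feed the boson pair, whose helicity difference is two. The cut is thus the convolution of $k_1$ with $1/w'$.

After the azimuthal average, the integrand equals that of eq. (4.8) for $\rho'>\rho$ and is smaller by $1/\rho'$ for $\rho'<\rho$. With $x$ now defined by $|\mathcal M_0|^2\propto|(1-x)/x|$, we get

$$
U_t=2\,T_1\cdot T_3\big[\log|x(1-x)|-\phi_1(x)\big]\mathcal M_0,\qquad F\simeq-(\hat L^2-2\hat L)\,T_1\cdot T_3\,\mathcal M_0 . \tag{4.12}
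$$

Here $\hat L=L-i\pi$ for the helicity configuration with $|\mathcal M_0|^2\propto s/|u|$, and $\hat L=L$ for the other one. The backward region has a fermion pole and is covered by eq. (4.7).

## 5 Results: matrix-element level

### 5.1 Comparisons with known amplitudes

**Four fermions.** For the $e^+e^-\to\mu^+\mu^-$ amplitude proportional to $u/s$, the two-photon boxes contribute $4T_1\cdot T_3[\ell_s(\ell_t-\ell_u)-G]\mathcal M_0$ to $H$, where [21]

$$
G=\frac{s}{2(s+t)}(\ell_t-\ell_s)-\frac{s(s+2t)}{4(s+t)^2}\big[(\ell_t-\ell_s)^2+\pi^2\big].
$$

Up to a constant times $\mathcal M_0$, this gives

$$
F=T_1\cdot T_3\big[2(\ell_u-\ell_s)^2-2(\ell_t-\ell_s)^2-4G\big]\mathcal M_0 .
$$

Its $t$- and $u$-channel cuts agree at all angles with eq. (4.10), for $\nu=1$ and $\nu=0$ respectively.

**Two photons.** The relative QCD virtual correction to $q\bar q\to\gamma\gamma$ depends on $v=-t/s$ through $\frac{\alpha_SC_F}{2\pi}h(v)$, with [22]

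$$
h(v)=\frac{(1+v^2)\log^2v+(1-v)(3-v)\log v+(v\to1-v)}{v^2+(1-v)^2}.
$$

For $v\to0$ we find $h\to L^2-3L$, as eq. (4.7) requires. In the crossed channel, $|v|\to\infty$ gives $L^2+L$. Changing the reference invariant in $\mathcal K$ subtracts $3L$, which reproduces eq. (4.12).

**Five gauge bosons.** For the planar five-gluon amplitude of $\mathcal N=4$ Yang–Mills theory, $\Gamma=0$ and $T_j\cdot T_{j+1}=-\frac12$ in units of $g^2N_c$. With $\ell_j=\ell_{j,j+1}$, Ref. [23] gives

$$
F/\mathcal M_0=\sum_{j=1}^5(\ell_j\ell_{j+2}-\ell_j\ell_{j+1})+\text{const}.
$$

When leg 5 is soft this becomes $(\ell_1-\ell_2)^2-(\ell_4-\ell_2)(\ell_5-\ell_2)$. When legs 4 and 5 are collinear it becomes

$$
(\ell_1-\ell_2)^2+(\ell_1-\ell_4)\log z+(\ell_2-\ell_4)\log(1-z)+\log z\log(1-z).
$$

Both limits agree with eq. (4.1), where $F'/\mathcal M_0'=(\ell_1-\ell_2)^2$. In multi-Regge kinematics one finds $H/\mathcal M_0\simeq-2Y_1\ell_2-2Y_2\ell_5$, which agrees with eq. (4.6).

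### 5.2 Impact of the new terms

Ref. [3] measures its accuracy by $D=(\mathrm{Virt}-\mathrm{SDK})/\mathrm{LO}$. By eq. (2.5), the logarithms in $D$ are those of $\mathrm{Re}(F/\mathcal M_0)/8\pi^2$.

The process singled out there for its uncaptured angular dependence is $dd\to dd$ at order $\alpha^2$. Let $C_Q=\frac34g^2+\frac1{36}g'^2$, and let $\zeta=9g^2/(9g^2+g'^2)$ be the $SU(2)$ fraction of the left-handed Born amplitude. Eq. (4.7) gives

$$
8\pi^2D_{LL}\simeq2\zeta g^2L^2-\Big[6C_Q-\frac{19}6\zeta g^2+\frac{41}6(1-\zeta)g'^2\Big]L,\qquad 8\pi^2D_{RR}\simeq-\frac{15}2g'^2L . \tag{5.1}
$$

For transverse diboson production from light left-handed quarks, near a fermion pole,

$$
8\pi^2D_{VV}\simeq C_Q\,(L^2-3L). \tag{5.2}
$$

The inputs of Ref. [3] correspond to $g^2=0.426$ and $g'^2=0.122$. At $\sqrt s=10$ TeV and a scattering angle of 0.1, one has $L\approx6$ and $\sqrt{|t|}\approx500$ GeV, well above $M_W$. The logarithms in $D_{LL}$, $D_{RR}$ and $D_{VV}$ then amount to about $+33\%$, $-7\%$ and $+7\%$.

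## 6 Conclusions and outlook

We have determined the one-loop logarithms of ratios of invariants that the DP algorithm and its refinements leave uncontrolled.

- For any process that is not mass suppressed and any hierarchy, they are given by eq. (3.3). The only additional input consists of on-shell Born amplitudes at other phase-space points.
- In the soft, collinear and Regge regions no integration is needed. Eqs. (4.1) and (4.6) apply at any multiplicity.
- For $2\to2$ processes the new terms can reach tens of percent, and they can cancel half or all of the $\mathrm{SSC}^{s\to r_{kl}}$ double logarithm.

Some limitations remain. We determine the logarithms but do not bound the log-free terms, and all scales must stay above $M_W$. The iterated formulas of Sec. 4 are established for strongly ordered limits; other hierarchies require the integrals of Sec. 3. All checks are analytic, and no numerical implementation has been made. The natural next step is to combine eqs. (4.1) and (4.6) with a clustering algorithm in the existing automated tools.
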